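# Quantum-limited measurement of the transverse spatial state of light with a single phase plate

Claude

*Autonomous unpublished manuscript*

**Abstract:** We present a method to measure the transverse spatial quantum state of a photon, pure or mixed, with no scanning and with essentially the fewest photons possible. It uses a fixed phase plate in an imaging system, a weak tap for a direct image, and photon-counting cameras. For $d$ spatial modes, the worst-case mean-square error of the ideal instrument is within a factor $1+2/p^2$ of the limit for all measurements made one photon at a time. Here $p\approx2\sqrt d$ is a prime that specifies the plate. At high precision, a parity-inverting interferometer needs at least $d-1$ times the limiting number of photons. Error bounds are also derived for the continuous Wigner function, finite cameras, low-rank states, and photon pairs.

**OCIS codes:** (030.1640) Coherence; (050.1970) Diffractive optics; (270.5585) Quantum information and processing

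The transverse profile of a photon can occupy hundreds of modes, which makes it attractive for communication and for studies of high-dimensional entanglement. The same richness makes its state expensive to measure. A density matrix on $d$ modes has $d^2-1$ parameters, and each photon can be detected only once. An instrument for faint sources should therefore be judged by the number of photons it consumes, as well as by its aperture and its number of settings.

In this Letter we show that the static instrument of Fig. 1 reaches the quantum limit on this number. Let $\rho_{\rm est}$ be the estimate of a state $\rho$ obtained from $N$ identically prepared photons. Define

$$R=N\,\mathbb E\|\rho_{\rm est}-\rho\|_2^2,$$

where $\|X\|_2^2=\mathrm{Tr}\,X^\dagger X$. The number of photons needed for a given accuracy is proportional to $R$. We prove that, for every state and every $N$, the instrument gives an unbiased estimate with

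$$R\le\Big(1+\frac{2}{p^2}\Big)L_d,\qquad L_d=d^2+d-1-\frac1d. \tag{1}$$

No measurement made one photon at a time, adaptive or not, has a worst-case $R$ below $L_d$ as $N\to\infty$. The results are theoretical, and concern scalar, paraxial, quasi-monochromatic light.

Smith *et al.* [1], building on Ref. [2], measured the spatial Wigner function (WF) at the single-photon level with an all-reflecting Sagnac interferometer. That scheme does not filter the light. However, its area-integrating detector gives at most two outcomes per photon, and phase space must be scanned point by point. Cameras improve matters by recording many two-point interferences at once [3,4], but we show below that this still costs nearly twice the limit. Measurements that attain $L_d$ are known abstractly as tight informationally complete measurements [5]. Realizations of such measurements for spatial modes have used sequential projections [6], and a static metasurface version has been demonstrated for polarization qubits [7].

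The closest earlier instruments recover a field or a density matrix from one image. They use a restricted mode set [8], a lenslet array [9], a diffuser [10], a multimode coupler [11], or a designed mask [12]. To our knowledge, none has been shown to reach $L_d$. The obstacle is that a thin plate in an imaging system can only convolve the field with one point-spread function. Shifted copies of that function must supply an optimal measurement, and its Fourier transform must have unit modulus if no light is to be lost. We give a plate that meets both conditions.

```
light --> field stop --> BS --> lens --> phase plate --> lens --> camera 2
                         |
                         +--> imaging lens --> camera 1
```

Fig. 1. The instrument. The beam splitter BS reflects a fraction $1/(d+1)$ of the light. Both cameras lie in image planes of the field stop, and the plate lies in the Fourier plane.

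We measure lengths in units of the pixel pitch $\Delta$ and write $e(u)=\exp(2\pi iu)$. A lattice point $a=(a_x,a_y)$ is also regarded as the complex number $a_x+ia_y$, so that $a^2$ is a complex square and $a\cdot b$ is the dot product. The field stop consists of $d\ge2$ pixels within an $n\times n$ block. We first estimate the density matrix

$$\rho_{ab}=\int d^2t\,\rho(a+t,b+t),$$

where $\rho(x,x')=\langle E(x)E^*(x')\rangle$ and $t$ runs over the unit cell $[-\tfrac12,\tfrac12]^2$. For a photon encoded in $d$ pixel modes of a common profile, this is the complete state. General continuous states are treated afterwards.

Choose a prime $p\equiv3\pmod 4$ with $p\ge\max(7,2n-1)$, and set $q=p^2$. The plate is divided into square cells. At spatial frequency $\xi$ its transmission is $c(j)$, where $j$ is the lattice point nearest to $q\xi$ and

$$c(j)=e\!\left(\frac{j_x^2+j_y^2}{p^2}+\frac{j_x^3-3j_xj_y^2}{p}\right). \tag{2}$$

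The first term is defocus. The second, $\mathrm{Re}\,j^3/p$, is a strongly wrapped trefoil. The pattern repeats every $q$ cells, that is, with period one in $\xi$. The output field is therefore $\sum_m h(m)E(x-m)$, with Fourier coefficients

$$h(m)=\frac{\sigma(m/q)H(m)}{q},\qquad H(m)=\frac1q\sum_{j\bmod q}c(j)\,e(j\cdot m/q).$$

Here $\sigma(u)=\mathrm{sinc}\,u_x\,\mathrm{sinc}\,u_y$ and $\mathrm{sinc}\,v=\sin(\pi v)/\pi v$.

To evaluate $H$, put $j=u+pw$ with $u$ and $w$ taken modulo $p$. Since $c(u+pw)=c(u)e(2u\cdot w/p)$, the sum over $w$ equals $q$ if $2u+m\equiv0\pmod p$ and vanishes otherwise. Thus $H(m)=c(u)e(u\cdot m/q)$, and this value is the same for every such $u$. Taking $u=-\kappa m$, where $2\kappa\equiv1\pmod q$, gives

$$H(m)=e\!\left(-\frac{\kappa^2|m|^2}{q}-\frac{\kappa^3\,\mathrm{Re}\,m^3}{p}\right). \tag{3}$$

So $H$, like the plate, is a pure phase.

For now let camera 2 cover the whole image plane, and add the counts of pixels whose coordinates agree modulo $q$. Parseval's theorem gives $\sum_\ell\sigma(u+\ell)\sigma(v+\ell)=\sigma(u-v)$. A photon that passes the plate therefore falls in pixel class $m$ with probability

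$$P(m)=\frac1{q^2}\sum_{a,b}\gamma_{ab}\,\rho_{ab}\,\varphi_{ab}(m), \tag{4}$$

where

$$\varphi_{ab}(m)=H(m-a)H^*(m-b),\qquad\gamma_{ab}=\sigma\big((a-b)/q\big).$$

The key feature of the plate is that each off-diagonal element of $\rho$ writes its own fringe pattern, orthogonal to all the others. With a bar denoting the average over the $q^2$ classes,

$$\overline{\varphi_{ab}\,\varphi^*_{a'b'}}=\delta_{aa'}\delta_{bb'}\qquad\text{for }a\ne b\text{ and all }a',b'. \tag{5}$$

To prove this, set $s=a+b'-b-a'$ and $\nu=a^2+b'^2-b^2-a'^2$. By Eq. (3), the product in Eq. (5) is a constant phase times

$$e\!\left(\frac{2\kappa^2\,m\cdot s}{q}+\frac{3\kappa^3\,\mathrm{Re}(m^2s-m\nu)}{p}\right).$$

The shift $m\to m+pw$ multiplies this by $e(2\kappa^2w\cdot s/p)$, so the average vanishes unless $s\equiv0\pmod p$. The components of $s$ are at most $2n-2<p$ in magnitude, and hence $s=0$. The remaining phase is linear in $m$, and averages to zero unless $\nu\equiv0\pmod p$. When $s=0$ we have $\nu=2(a-b)(a-a')$. Because $p\equiv3\pmod4$, the complex integers modulo $p$ form a field, so one of these factors must vanish modulo $p$. Distinct pixels in the block are distinct modulo $p$, and $a\neq b$. Hence $a=a'$ and $b=b'$, in which case the product is identically one.

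The ingredients of this argument have a history. Cubic phases modulo a prime are due to Alltop [13], and Popović [14] showed that a chirp times a suitable periodic phase has a flat spectrum. The use of sums and sums of squares to separate pairs goes back to Erdős and Turán [15]. Completing a family of flat vectors to a tight measurement with a weighted position basis follows Refs. [16,17]. What is new here is that one lossless convolution carries out the whole family at once on a two-dimensional field.

The reconstruction is explicit. To a count at pixel $a$ of camera 1 assign the vector $|u\rangle=|a\rangle$. To a count in class $m$ of camera 2 assign $|u\rangle=d^{-1/2}\sum_aH^*(m-a)|a\rangle$. In either case form Scott's matrix [5]

$$\Theta=(d+1)|u\rangle\langle u|-I. \tag{6}$$

Camera 1 is reached with probability $1/(d+1)$, and contributes the diagonal of $\rho$ to the mean of $\Theta+I$. Camera 2 contributes the matrix $\sum_mP(m)\varphi_{ab}^*(m)$. This equals one on the diagonal and, by Eq. (5), $\gamma_{ab}\rho_{ab}$ off it. Hence $\mathbb E\,\Theta_{ab}=\gamma_{ab}\rho_{ab}$. We take $(\rho_{\rm est})_{ab}$ to be the average of $\Theta_{ab}/\gamma_{ab}$ over the $N$ photons. This estimate is unbiased, and requires no matrix inversion.

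Every $\Theta$ has $\|\Theta\|_2^2=d^2+d-1$. The components of $(a-b)/q$ are smaller than $1/2p$ in magnitude, so $\gamma_{ab}\ge1-\pi^2/12p^2$. For $p\ge7$ this gives $\gamma_{ab}^{-2}\le1+1.8/p^2$. Independence of the photons then yields

$$R\le(1+1.8/p^2)(d^2+d-1)-\mathrm{Tr}\rho^2. \tag{7}$$

Equation (1) follows from $\mathrm{Tr}\rho^2\ge1/d$ and $dL_d\ge9$.

That $L_d$ cannot be beaten is a result of Gill and Massar [18]. We recall the argument in a form that also covers the interferometers. Expand $\rho-I/d$ in an orthonormal basis of traceless Hermitian matrices, and consider a measurement with $J$ outcomes and operators $A_\mu$. At $\rho=I/d$, its Fisher information matrix has trace

$$T=\sum_\mu\frac{\mathrm{Tr}A_\mu^2-(\mathrm{Tr}A_\mu)^2/d}{\mathrm{Tr}A_\mu/d}\le d\,[\min(J,d)-1].$$

The inequality uses $\mathrm{Tr}A_\mu^2/\mathrm{Tr}A_\mu\le\min(1,\mathrm{Tr}A_\mu)$ and $\sum_\mu\mathrm{Tr}A_\mu=d$. On a small ball where $\rho\ge(1-\eta)I/d$, the trace is at most $1/(1-\eta)$ times this bound. Fisher information adds over photons, also when the settings are chosen adaptively.

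Now take a smooth prior on this ball, with Fisher information $I_0$. The van Trees inequality [19] states that the mean-square error in $D$ parameters is at least $D^2/(NT_{\max}+I_0)$ for any estimator, where $T_{\max}$ bounds the trace per photon. Setting $D=d^2-1$ and letting $N\to\infty$ and then $\eta\to0$, we obtain

$$\liminf_{N\to\infty}\ \sup_\rho R\ \ge\ \frac{(d^2-1)^2}{d\,[\min(J,d)-1]}. \tag{8}$$

For unbiased estimators, the Cramér–Rao inequality gives the same bound at every $N$.

For unrestricted $J$, the right side of Eq. (8) is $L_d$. The ideal parity interferometer has $J=2$ and therefore $R\ge(d-1)L_d$, whatever scan is used. A corresponding penalty in trace distance was found in Ref. [20]. If instead each $A_\mu$ involves only two pixels, its off-diagonal part has squared norm at most $(\mathrm{Tr}A_\mu)^2/2$. The $d^2-d$ off-diagonal parameters then have $T\le d^2/2$, and the same argument gives $R\ge2(d-1)^2$.

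The instrument also measures the continuous-variable state. Let $\rho(x,x')$ be any state confined to the field stop. Let $\varepsilon$ be the probability that the photon lies outside the zone $|\xi_x|,|\xi_y|\le\frac12$, which corresponds to a numerical aperture $\lambda/2\Delta$ along each axis. Suppose that the cameras also record the position $t$ of each count within its pixel. The plate shifts the field only by whole pixels, so the derivation above holds at each $t$, with $\rho(a+t,b+t)$ in place of $\rho_{ab}$. To each count we now assign the kernel

$$\sum_{a,b}\frac{\Theta_{ab}}{\gamma_{ab}}\,\sigma(x-a-t)\,\sigma(x'-b-t). \tag{9}$$

The shifted sinc functions are orthonormal, so the variance is bounded as before.

To find the mean, note that $\sum_aE(a+t)\sigma(x-a-t)$ has spectrum $\sum_\ell\tilde E(\xi+\ell)e(\ell\cdot t)$ inside the zone and zero outside it. After integration over $t$, the mean of Eq. (9) has the spectral kernel $\sum_\ell\tilde\rho(\xi+\ell,\xi'+\ell)$ on the zone. It thus equals $Q\rho Q+Y$, where $Q$ projects on the zone and $Y=QYQ$ is positive with trace $\varepsilon$. The operator $Y$ is orthogonal to $\rho-Q\rho Q$, and positivity of $\rho$ gives $\|\rho-Q\rho Q\|_2^2\le2\varepsilon(1-\varepsilon)+\varepsilon^2$. The squared bias is therefore at most $2\varepsilon$. For WFs normalized to unit integral, we conclude that

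$$(2\pi)^2\,\mathbb E\!\int d^2x\,d^2k\,\big[W_{\rm est}(x,k)-W(x,k)\big]^2\le2\varepsilon+\Big(1+\frac{2}{p^2}\Big)\frac{d^2+d-1}{N}. \tag{10}$$

The entire four-dimensional WF is obtained from one exposure, with $d$ playing the role of the space–bandwidth product.

A real camera is finite, and we now show that this costs only a constant factor. Take the full block, $d=n^2$, and the smallest admissible prime, so that $p/2n\to1$ for large $n$. Let camera 2 cover only the pixels $m+q\ell$, with $m$ in the central period and $|\ell_x|,|\ell_y|\le M$. Let $N$ include the photons that miss it, as it does for a heralded source. Then, for fixed $M$ and large $n$, there is an unbiased estimate of $\rho_{ab}$ with

$$R\le\big[F_M+O(1/p)\big]d^2,\qquad F_M=\int\frac{d^2u}{g(u)},\qquad g(u)=\sum_{|\ell_x|,|\ell_y|\le M}\sigma(u+\ell)^2, \tag{11}$$

where the integral is over the unit cell.

To derive this, center the block so that $|a_x|,|a_y|\le n/2$, and use $\sigma(u)=\int d^2t\,e(u\cdot t)$. The class probabilities become

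$$q^2P_M(m)=\iint d^2t\,d^2t'\sum_\ell e\big((m/q+\ell)\cdot(t-t')\big)\sum_{a,b}\rho_{ab}\,\varphi_{ab}(m)\,e\Big(\frac{b\cdot t'-a\cdot t}{q}\Big).$$

The last factor differs from one by at most $2\pi n/q$. Write $g$ for $g(m/q)$, and note that $g\ge(2/\pi)^4$. Then

$$f(m)\equiv q^2P_M(m)/g=\sum_{a,b}\rho_{ab}\varphi_{ab}(m)+\mathcal D\rho(m),$$

with a known linear map $\mathcal D$. By Eq. (5) and the triangle inequality, the root-mean-square value of $\mathcal DX$ is at most $\beta\|X\|_2$ when $X$ is off-diagonal or $X=|a\rangle\langle a|$. Here

$$\beta=(\pi/2)^4(2M+1)^2\,2\pi n/q=O(1/p).$$

For a photon sent to the plate, let $V$ be the off-diagonal matrix $V_{ab}=\varphi^*_{ab}(m)/g$, or zero if the photon is lost. By Bessel's inequality, its mean is $(1+\mathcal B)\rho_{\rm off}+\sum_a\rho_{aa}Z_a$. Here $\rho_{\rm off}$ is the off-diagonal part of $\rho$, and the known map $\mathcal B$ and matrices $Z_a$ have norms at most $\beta$. For $\beta<1$, assign

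$$\frac{d+1}{d}(1+\mathcal B)^{-1}V\qquad\text{and}\qquad(d+1)\big[\,|a\rangle\langle a|-(1+\mathcal B)^{-1}Z_a\big]$$

to photons in the plate arm and in camera 1, respectively. The resulting estimate is unbiased, and

$$R\le(1-\beta)^{-2}(d^2-1)\,\overline{f/g}+O(d).$$

It remains to evaluate

$$\overline{f/g}=\overline{1/g}+\sum_{a\ne b}\rho_{ab}\,\overline{\varphi_{ab}/g}+O(\beta).$$

The first term is a Riemann sum, equal to $F_M+O(1/q)$. For the second, put $s=a-b\neq0$. By Eq. (3), $\varphi_{ab}$ is $e(2\kappa^2m\cdot s/q)$ times a nondegenerate quadratic phase modulo $p$. By the Gauss sum, its discrete Fourier coefficients have modulus $1/p$ at frequencies congruent to $2\kappa^2s$ modulo $p$, and vanish elsewhere. Different $s$ occupy different frequencies, and $\sum_b|\rho_{b+s,b}|\le1$. The second term is therefore at most $1/p$ times the sum of the moduli of the Fourier coefficients of $1/g$. That sum is finite, because $1/g$ is a product of two even, smooth functions on $[-\frac12,\frac12]$. This proves Eq. (11).

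A single period gives $F_0=(2\ln2)^2\approx1.92$. It uses $p^4\approx16d^2$ pixels, while no complete measurement can have fewer than $d^2$ outcomes. For $M\ge1$, the bound $\sum_{|\ell|>M}\mathrm{sinc}^2(v+\ell)\le2\sin^2(\pi v)/\pi^2M$ gives $F_M\le(1-2/\pi^2M)^{-1}$. Hence $F_1<1.26$, $F_2<1.12$, and $F_M\to1$.

As an example, a $16\times16$ field has $d=256$ and allows $p=31$. One period of the plate then has $961\times961$ cells, and the tap takes 0.39% of the light. With $\lambda=633$ nm, $\Delta=20\ \mu$m, and 8 $\mu$m cells, the required focal length is 243 mm. Table 1 compares the ideal instruments. The bound for the plate lies 0.21% above the quantum limit, and about 254 times below the best possible value for the parity method.

Table 1. Worst-case $R$ at high precision.

| Measurement | Bound on $R$ | Value for $d=256$ |
|---|---|---|
| Parity interferometer, any scan | $\ge(d-1)L_d$ | $1.68\times10^7$ |
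| Two-point interference with a camera | $\ge2(d-1)^2$ | $1.30\times10^5$ |
| Any measurement on individual photons | $\ge L_d$ | $6.579\times10^4$ |
| Plate of Eq. (2), full image plane | $\le(1+2/p^2)L_d$ | $6.593\times10^4$ |

Orthogonality also limits the effect of uneven detector response. Equations (4) and (5) give $\overline{(q^2P)^2}\le2$. Relative errors of at most $\zeta$ in the class probabilities therefore bias the off-diagonal estimate by at most $1.5\zeta$ in norm, whatever the value of $d$. We have not analyzed lens aberrations, finite optical bandwidth, or dark counts. The last of these is a greater concern for a camera than for a single detector.

The same data serve for nearly pure states, as can be seen by following the method of Ref. [21]. Let $\rho'_{ab}=\gamma_{ab}\rho_{ab}$. This is the average of $U_t\rho U_t^\dagger$ over the unit cell, with $U_t=\mathrm{diag}\,e(a\cdot t/q)$, so $\rho'$ is a state. In operator norm, $\|\Theta-\rho'\|\le d$, and $\Theta^2=(d-1)\Theta+dI$ gives $\|\mathbb E\Theta^2\|\le2d$. By the matrix Bernstein inequality [22], the average of $\Theta$ is within $z\le1$ of $\rho'$ except with probability $2d\exp(-Nz^2/5d)$.

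With $a$ measured from the center of the block, $\|U_t-I\|\le\pi/2p$. Entrywise multiplication by $\gamma$ thus changes any matrix by less than half its norm, and so $\|\rho_{\rm est}-\rho\|\le2z$. The density matrix nearest to $\rho_{\rm est}$ in operator norm is then within $4z$ of $\rho$. If $\rho$ has rank $r$, their difference is traceless and has at most $r$ negative eigenvalues, so their trace distance is at most $4rz$. Trace distance $\delta$ is therefore achieved with probability $1-\alpha$ once

$$N\ge80\,d\,r^2\,\delta^{-2}\ln(2d/\alpha). \tag{12}$$

The rank need not be known. For small $\delta$ and success probability $2/3$, every adaptive scheme that measures photons individually needs $N$ at least of order $dr^2/\delta^2$ [23]. Equation (12) is thus optimal up to a constant and the logarithm.

The advantage is larger for spatially entangled pairs, an application suggested in Ref. [1]. Send each photon into its own instrument and record coincidences. The tensor product of the two single-photon estimates is unbiased for the joint state, since both the probabilities and the estimates factorize on product operators. It has

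$$R\le(1+2/p^2)^2(d^2+d-1)^2=[1+O(1/d)]\,L_{d^2}.$$

Two separate plates thus approach the limit that applies even to joint measurements on each pair. Two parity interferometers have $J=4$, and by Eq. (8) need at least $(d^2-1)/3$ times the limiting number of pairs. For $d=256$ this factor exceeds $2\times10^4$.

In conclusion, we have shown that one explicit phase plate and a weak tap suffice to measure an arbitrary transverse spatial state at the quantum limit for individually detected photons. Compared with the parity method [1,2], the scheme removes the scan and saves a factor of about $d$ in photons. Compared with earlier single-image methods [8–12], it provides a closed-form reconstruction with a provably optimal worst-case error, and the excess $2/p^2$ can be made as small as desired by enlarging $p$. A substantial further gain in this error would require collective measurements on several photons.
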